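# A short proof of the Clinet–Yoshida theorem for ergodic point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clinet and Yoshida proved a polynomial large deviation inequality for the quasi-likelihood of an ergodic point process. They also proved convergence of all moments of the quasi-maximum likelihood and quasi-Bayesian estimators. Existing proofs go through Yoshida's general large deviation theorem and weak convergence of random fields. We give a short direct proof that uses neither. Its main step is the pathwise bound $Z_T(u)\le \exp(K_T-c|u|^2)$ for the likelihood ratio, with $K_T$ bounded in every $L^p$. The large deviation inequality then follows from Markov's inequality, and both estimators are handled by a deterministic calculation on a single event.

## 1. The theorem

Let $N=(N^\alpha)_{1\le\alpha\le d}$ be a point process on $\mathbb R_+$, defined on a stochastic basis, with $N_0=0$ and no common jumps. Let $\Theta\subset\mathbb R^n$ be bounded and open, and let $\lambda^\alpha_t(\theta)\ge0$, $\theta\in\Theta$, be adapted processes. For some $\theta^*\in\Theta$, the intensity of $N$ is $\lambda^*=\lambda(\theta^*)$. Thus $\tilde N_t=N_t-\int_0^t\lambda_s^*\,ds$ is a local martingale. The quasi-log likelihood is
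$$
l_T(\theta)=\sum_\alpha\Big(\int_0^T\log\lambda^\alpha_t(\theta)\,dN^\alpha_t-\int_0^T\lambda^\alpha_t(\theta)\,dt\Big).
$$

Write $\partial=\partial_\theta$, $|\cdot|$ for the Euclidean norm, and $\|\cdot\|_p$ for the $L^p(\mathbb P)$ norm. The following are the hypotheses of [CY], except that we require three derivatives where they require four.

**[B1]** The map $\lambda$ is jointly measurable. Almost surely, it is left continuous in $t$, and it is $C^3$ in $\theta$ with a continuous extension to $\overline\Theta$.

**[B2]** For all $p<\infty$, all $\alpha$ and $0\le j\le 3$,
$$
\sup_t\Big\|\sup_\theta|\partial^j\lambda^\alpha_t(\theta)|\Big\|_p<\infty,
\qquad
\sup_t\Big\|\sup_\theta \lambda^\alpha_t(\theta)^{-1}1_{\{\lambda^\alpha_t(\theta)\ne0\}}\Big\|_p<\infty .
$$
Moreover, $\lambda^\alpha_t(\theta)=0$ if and only if $\lambda^\alpha_t(\theta^*)=0$.

**[B3]** There is $\gamma\in(0,\frac12)$ with the following property. For each $\alpha$ and each test function $\psi$ there are numbers $\pi_\alpha(\psi,\theta)$ such that, for all $p<\infty$,
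$$
\sup_\theta\,T^\gamma\Big\|\frac1T\int_0^T\psi\big(\lambda^\alpha_t(\theta^*),\lambda^\alpha_t(\theta),\partial\lambda^\alpha_t(\theta)\big)\,dt-\pi_\alpha(\psi,\theta)\Big\|_p\to0\qquad(T\to\infty).
$$

Here a test function is a function $\psi(x,y,z)$ on $\mathbb R_+^2\times\mathbb R^n$ that vanishes when $xy=0$ and is $C^1$ on $\{x,y>0\}$, with $\psi$ and $\nabla\psi$ of polynomial growth in $(x,y,z,1/x,1/y)$. We use only the test functions that define the limit contrast and, entrywise, the Fisher information:
$$
\mathbb Y(\theta)=\sum_\alpha\pi_\alpha\big(x\log(y/x)-y+x,\ \theta\big),
\qquad
\Gamma=\sum_\alpha\pi_\alpha\big(zz^\top/x,\ \theta^*\big).
$$

**[B4]** There is $\chi>0$ such that $\mathbb Y(\theta)\le-\chi|\theta-\theta^*|^2$ for all $\theta\in\Theta$.

The proof in [CY] also uses two standing conventions, which we make explicit. The appendix explains why neither can be dropped.

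**(S)** Sobolev's inequality holds on $\Theta$: for some $q\in[1,\infty)$ and $C<\infty$,
$$
\sup_\Theta|g|^q\le C\int_\Theta(|g|+|\partial g|)^q\,d\theta\qquad\text{for all }g\in C^1(\Theta).
$$
This is true if $\Theta$ satisfies the cone condition, for example if it is convex or Lipschitz [AF, Theorem 4.12]. By Hölder's inequality, (S) then holds for every larger exponent.

**(P)** The prior $\varpi$ is a probability density on $\Theta$ that is continuous and positive at $\theta^*$.

The quasi-maximum likelihood estimator $\hat\theta_T$ is any measurable maximizer of $l_T$ on $\overline\Theta$. This includes maximizers over $\Theta$ when they exist. The quasi-Bayesian estimator is
$$
\tilde\theta_T=\frac{\int_\Theta\theta\, e^{l_T(\theta)}\varpi(\theta)\,d\theta}{\int_\Theta e^{l_T(\theta)}\varpi(\theta)\,d\theta}.
$$
Put $\hat u_T=\sqrt T(\hat\theta_T-\theta^*)$, $\tilde u_T=\sqrt T(\tilde\theta_T-\theta^*)$ and $\Delta_T=T^{-1/2}\partial l_T(\theta^*)$. On $U_T=\sqrt T(\Theta-\theta^*)$ define
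$$
Z_T(u)=\exp\big(l_T(\theta^*+u/\sqrt T)-l_T(\theta^*)\big).
$$

**Theorem 1** (Clinet–Yoshida [CY, Theorem 3.14]). *Under these hypotheses the following hold.*

*(a) For every $L>0$ there is $C_L$ such that, for all $T>0$ and $r>0$,*
$$
\mathbb P\Big[\sup_{u\in U_T,\ |u|>r}Z_T(u)\ge e^{-r}\Big]\le \frac{C_L}{r^L}.
$$

*(b) Let $\xi$ be a standard normal vector. For every continuous $f$ of polynomial growth, both $\mathbb Ef(\hat u_T)$ and $\mathbb Ef(\tilde u_T)$ converge to $\mathbb Ef(\Gamma^{-1/2}\xi)$ as $T\to\infty$.*

## 2. Previous proofs and what is new

Asymptotic normality of the maximum likelihood estimator for stationary ergodic point processes goes back to Ogata [O]. Kutoyants [Ku] gave conditions for convergence of moments using the method of Ibragimov and Has'minskii [IH].

The proof of Theorem 1 in [CY] establishes moment estimates and tightness of $\log Z_T$. It then invokes four results of Yoshida [Y1]: Theorem 3 for large deviations, Theorem 4 for $\hat\theta_T$, and Lemma 2 and Theorem 8 for $\tilde\theta_T$. Clinet [C] follows the same scheme for marked point processes.

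The simplest previous route known to us is Yoshida's simplified quasi-likelihood analysis [Y2]. That theory is more general than Theorem 1, since it allows $C^2$ fields and random information matrices. It still imports the large deviation inequality from [Y1, Theorem 1], subject to constraints on five auxiliary exponents. It then uses weak convergence of $Z_T$ on compact sets and, for the Bayes estimator, a summation over shells.

Our contribution is a proof of Theorem 1 with no general large deviation theorem, no summation over shells, no weak convergence of random fields and no inverse-moment lemma. It gives the following sharper statement.

**Theorem 2.** *Under the same hypotheses, $\Gamma$ is positive definite and the following hold.*

*(a) There are random variables $K_T\ge0$, with $\sup_{T\ge1}\|K_T\|_p<\infty$ for all $p<\infty$, such that for each $T\ge1$, almost surely,*
$$
Z_T(u)\le\exp\Big(K_T-\frac\chi2|u|^2\Big)\qquad\text{for all }u\in U_T .
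$$

*(b) For all $p<\infty$, $\ \|\hat u_T-\Gamma^{-1}\Delta_T\|_p+\|\tilde u_T-\Gamma^{-1}\Delta_T\|_p\to0$.*

The idea behind (a) is that $|u|\le D\sqrt T$ on $U_T$, where $D=\operatorname{diam}\Theta$. An error of size $T^{-\delta}|u|^2$ is therefore at most $D^{2\delta}|u|^{2-2\delta}$. This is subquadratic in $u$, so Young's inequality absorbs it.

Several ingredients are known. The doubling argument in Step 1 and the use of Sobolev's inequality appear in [CY]. Separating parameters near $\theta^*$ from those far from it is classical and also underlies [Y1]. Spokoiny [Sp] uses upper functions for likelihoods under exponential moment conditions. Step 5 is Laplace's method on an event of overwhelming probability. Such events are a standard device, used recently by Nguyen [N] for moments of maximum likelihood estimators of diffusions.

## 3. Proof

Besides elementary inequalities and basic stochastic integration, we use two textbook facts.

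- **Burkholder–Davis–Gundy inequality** [Ka, Theorem 26.12]. If $M$ is a local martingale with $M_0=0$ and $p\ge1$, then $\|M_T\|_{2p}^2\le C_p\|[M]_T\|_p$.
- **Martingale central limit theorem** ([R]; [JS, Theorem VIII.3.22]). Let $X^T$ be square-integrable martingales on $[0,1]$ starting at $0$. Suppose that $\langle X^T\rangle_s\to s\Gamma$ in probability for each $s$, and that $\mathbb E\sum_{s\le1}|X^T_s-X^T_{s-}|^3\to0$. Then $X^T_1\to N(0,\Gamma)$ in law.

We take $T\ge1$ unless stated otherwise. Write $X_T=\mathcal O(a_T)$ if $\sup_{T\ge1}\|X_T\|_p/a_T<\infty$ for every $p<\infty$. If $X_T$ depends on $\theta$, the bound on the norm is to be uniform in $\theta$. By Hölder's inequality, $\mathcal O(a_T)\mathcal O(b_T)=\mathcal O(a_Tb_T)$. Constants $C$ are deterministic and do not depend on $T$, $\theta$ or $u$.

### Step 1. Stochastic integrals

Call a predictable process $f$ *tame* if $\sup_t\|f_t\|_p<\infty$ for all $p<\infty$. Products of tame processes are tame, and $\lambda^*$ is tame. For tame $f$ and each $\alpha$,
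$$
\int_0^Tf\,dt=\mathcal O(T),\qquad\int_0^Tf\,d\tilde N^\alpha=\mathcal O(\sqrt T),\qquad\int_0^Tf\,dN^\alpha=\mathcal O(T).\tag{1}
$$

The first bound is Minkowski's inequality. The second holds in $L^2$ by the isometry $\mathbb E(\int_0^T f\,d\tilde N^\alpha)^2=\mathbb E\int_0^T f^2\lambda^{*\alpha}dt$.

Suppose the second bound holds in $L^p$ for all tame $f$. Then so does the third, because $dN=d\tilde N+\lambda^*dt$. Applying the third to $f^2$ gives
$$
\Big\|\int_0^Tf\,d\tilde N^\alpha\Big\|_{2p}^2\le C_p\Big\|\int_0^Tf^2\,dN^\alpha\Big\|_p\le CT .
$$
Induction over $p=2,4,8,\dots$ proves (1). The constants depend on $f$ only through bounds on its moments.

### Step 2. The likelihood and its derivatives

In this step we suppress the index $\alpha$, and all integrals are summed over it.

Put $\eta(\theta)=\log(\lambda(\theta)/\lambda^*)$ where $\lambda^*>0$, and $\eta(\theta)=0$ elsewhere. By [B2], $\lambda(\theta)=\lambda^*e^{\eta(\theta)}$. Almost surely $N$ has no jump where $\lambda^*=0$, since the expected number of such jumps is $\mathbb E\int 1_{\{\lambda^*=0\}}\lambda^*dt=0$. Hence $\mathbb Y_T(\theta):=(l_T(\theta)-l_T(\theta^*))/T$ satisfies
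$$
\begin{aligned}
\mathbb Y_T(\theta)&=\frac1T\int_0^T\eta(\theta)\,dN-\frac1T\int_0^T(\lambda(\theta)-\lambda^*)\,dt\\
&=\frac1T\int_0^T\eta(\theta)\,d\tilde N-\frac1T\int_0^T\big(e^{\eta(\theta)}-1-\eta(\theta)\big)\lambda^*\,dt .
\end{aligned}\tag{2}
$$

For $j\le3$, the processes $\sup_\theta|\partial^j\lambda|$ and $\sup_\theta|\partial^j\eta|$ are tame. They are predictable by [B1], since the suprema can be taken over a countable dense set. Their moments are bounded by [B2], since $|\log x|\le x+1/x$ and the derivatives of $\log\lambda$ are polynomials in $1/\lambda$ and the derivatives of $\lambda$.

By dominated convergence, $\mathbb Y_T$ therefore extends continuously to $\overline\Theta$, and we may differentiate three times under the pathwise integrals in (2). The first line of (2), with (1), gives
$$
\sup_\theta|\partial^j\mathbb Y_T(\theta)|=\mathcal O(1),\qquad 0\le j\le3.\tag{3}
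$$

The errors in [B3] are $\mathcal O(T^{-\gamma})$; for bounded $T$ this follows from [B2]. Since $\eta(\theta^*)=0$ and $\gamma<\frac12$, the second line of (2), with (1) and [B3], gives
$$
\mathbb Y_T(\theta)=\mathbb Y(\theta)+\mathcal O(T^{-\gamma}),\tag{4}
$$
$$
\Delta_T=\frac1{\sqrt T}\int_0^T\partial\eta(\theta^*)\,d\tilde N=\mathcal O(1),\tag{5}
$$
$$
\partial^2\mathbb Y_T(\theta^*)=\frac1T\int_0^T\partial^2\eta(\theta^*)\,d\tilde N-\frac1T\int_0^T\partial\eta(\theta^*)\partial\eta(\theta^*)^\top\lambda^*dt=-\Gamma+\mathcal O(T^{-\gamma}).\tag{6}
$$

Finally, let $X^T_s=T^{-1/2}\int_0^{sT}\partial\eta(\theta^*)\,d\tilde N$. As there are no common jumps, [B3] gives
$$
\langle X^T\rangle_s=\frac1T\int_0^{sT}\partial\eta(\theta^*)\partial\eta(\theta^*)^\top\lambda^*dt\to s\Gamma
$$
in probability. By (1),
$$
\sum_{s\le1}|X_s^T-X_{s-}^T|^3=T^{-3/2}\int_0^T|\partial\eta(\theta^*)|^3dN=\mathcal O(T^{-1/2}).
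$$
The central limit theorem yields
$$
\Delta_T\to N(0,\Gamma)\quad\text{in law}.\tag{7}
$$

From here on, the point process enters only through (3)–(7).

### Step 3. Two pathwise bounds

Write $h=\theta-\theta^*$. We claim that there is $A_T=\mathcal O(1)$, with $A_T\ge1+|\Delta_T|$, such that for all $\theta\in\Theta$,
$$
\Big|\mathbb Y_T(\theta)-\frac{\Delta_T\cdot h}{\sqrt T}+\frac12h^\top\Gamma h\Big|\le A_T\,(T^{-\gamma}+|h|)\,|h|^2,\tag{8}
$$
$$
\mathbb Y_T(\theta)+\chi|h|^2\le A_T\,T^{-\gamma/2}.\tag{9}
$$

*Proof of (8).* On a fixed ball $\{|h|\le\rho\}$ contained in $\Theta$, this is Taylor's formula with (3) and (6). Outside the ball, the supremum of the left side is $\mathcal O(1)$ by (3) and (5), while the right side is at least $A_T\rho^3$. So it suffices to enlarge $A_T$.

*Proof of (9).* Let $b_T(\theta)=(\mathbb Y_T(\theta)+\chi|h|^2)_+$. By [B4] and (4),
$$
b_T(\theta)\le|\mathbb Y_T(\theta)-\mathbb Y(\theta)|=\mathcal O(T^{-\gamma}).
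$$
The function $g=b_T^2$ is $C^1$, with $\partial g=2b_T\,(\partial\mathbb Y_T+2\chi h)$. By (3), both $g(\theta)$ and $\partial g(\theta)$ are $\mathcal O(T^{-\gamma})$. For $p\ge q$, (S) and Fubini's theorem give
$$
\mathbb E\sup_\Theta g^p\le C\int_\Theta\mathbb E(g+|\partial g|)^p\,d\theta\le CT^{-\gamma p}.
$$
Thus $\sup_\Theta b_T=\mathcal O(T^{-\gamma/2})$, which is (9).

Now take expectations in (8) and let $T\to\infty$ with $h$ fixed. By (4) and (5), $|\mathbb Y(\theta)+\frac12h^\top\Gamma h|\le C|h|^3$. Combining this with [B4] and letting $h\to0$ along rays gives
$$
\tfrac12x^\top\Gamma x\ge\chi|x|^2\qquad(x\in\mathbb R^n).\tag{10}
$$
In particular, $\Gamma$ is positive definite.

### Step 4. The Gaussian envelope and large deviations

Put $u=\sqrt T\,h$ and
$$
H_T(u)=\log Z_T(u)=T\,\mathbb Y_T(\theta),\qquad Q_T(u)=\Delta_T\cdot u-\tfrac12u^\top\Gamma u .
$$

*Proof of Theorem 2(a).* Let $\varepsilon=T^{-\gamma/6}$. If $|h|\le\varepsilon$, then (8) and (10) give
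$$
H_T(u)+\chi|u|^2\le A_T|u|+2A_T\,\varepsilon|u|^2.\tag{11}
$$
If $|h|>\varepsilon$, then (9) bounds the left side by $A_TT\varepsilon^3\le A_T\varepsilon|u|^2$. So (11) holds on all of $U_T$.

Since $|u|\le D\sqrt T$, we have $\varepsilon|u|^2\le D^{\gamma/3}|u|^{2-\gamma/3}$. For $a,x\ge0$ and $0<\delta<2$, Young's inequality gives
$$
ax^{2-\delta}\le\frac\chi4x^2+C_{\delta,\chi}\,a^{2/\delta}.
$$
Apply it to the two terms on the right of (11), with $\delta=1$ and $\delta=\gamma/3$. As $A_T\ge1$, we obtain
$$
H_T(u)\le K_T-\frac\chi2|u|^2\quad(u\in U_T),\qquad K_T:=CA_T^{6/\gamma}=\mathcal O(1).\tag{12}
$$
This proves Theorem 2(a). ∎

*Proof of Theorem 1(a).* By enlarging $C_L$ we may assume $r\ge\max(D,4/\chi)$. If $T<1$, no $u\in U_T$ has $|u|>r$, so the event is empty. If $T\ge1$, then by (12) the event implies $K_T\ge\chi r^2/2-r\ge r$. Its probability is at most $r^{-L}\sup_{T\ge1}\mathbb EK_T^L$. ∎

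### Step 5. The estimators

*Proof of Theorem 2(b).* Let $v=\Gamma^{-1}\Delta_T$. Completing the square gives
$$
Q_T(u)=Q_T(v)-\tfrac12(u-v)^\top\Gamma(u-v),\qquad Q_T(v)\ge0.\tag{13}
$$
Set
$$
R=T^{\gamma/5},\qquad B=\{u:|u|\le R\},\qquad G_T=\{A_T+K_T+2|v|\le R\}.
$$
Since $A_T+K_T+2|v|=\mathcal O(1)$, Markov's inequality gives $\mathbb P(G_T^c)=O(T^{-L})$ for every $L$.

Take $T$ so large that $B\subset U_T$ and $R\ge4/\chi$, and work on $G_T$. Below, $o(1)$ denotes a quantity bounded on $G_T$ by a deterministic function of $T$ that tends to $0$.

On $B$, (8) gives $|H_T-Q_T|\le R(T^{-\gamma}+R/\sqrt T)R^2\le2R^4T^{-\gamma}$. Outside $B$, (12) gives $H_T\le R-\chi R^2/2$. Hence
$$
|H_T-Q_T|\le 2/R\ \text{ on }B,\qquad H_T\le-R\ \text{ on }\overline{U_T}\setminus B,\qquad |v|\le R/2.\tag{14}
$$

*The maximum likelihood estimator.* Since $H_T(\hat u_T)\ge H_T(0)=0$, (14) forces $\hat u_T\in B$. Also $v\in B$ and $H_T(v)\le H_T(\hat u_T)$. By (10), (13) and (14),
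$$
\chi|\hat u_T-v|^2\le Q_T(v)-Q_T(\hat u_T)\le 4/R=o(1).
$$

*The Bayes estimator.* Define
$$
w(u)=e^{H_T(u)-Q_T(v)}\,\frac{\varpi(\theta^*+u/\sqrt T)}{\varpi(\theta^*)},\qquad
\phi(u)=e^{-\frac12(u-v)^\top\Gamma(u-v)},
$$
with $w=0$ outside $U_T$. By (13), (14) and (P), $w=(1+o(1))\phi$ uniformly on $B$.

Outside $B$ we have $|u-v|\ge R/2$, so $\int_{B^c}(1+|u-v|)\phi\,du=o(1)$. Since $Q_T(v)\ge0$ and $\int_\Theta\varpi=1$, (14) also gives
$$
\int_{B^c}(1+|u-v|)\,w\,du\le(1+D\sqrt T+R)\,e^{-R}\,\frac{T^{n/2}}{\varpi(\theta^*)}=o(1).
$$
The integral $\int(1+|u-v|)\phi\,du$ is a finite constant, so together these bounds give
$$
\int_{\mathbb R^n}(1+|u-v|)\,|w-\phi|\,du=o(1).
$$
As $\int(u-v)\phi\,du=0$ and $\int\phi\,du$ is a positive constant,
$$
\tilde u_T-v=\frac{\int(u-v)\,w\,du}{\int w\,du}=o(1).
$$

*The exceptional event.* Let $u_T$ be either $\hat u_T$ or $\tilde u_T$. We always have $|u_T|\le D\sqrt T$, and we have shown that $|u_T-v|=o(1)$ on $G_T$. By the Cauchy–Schwarz inequality,
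$$
\|u_T-v\|_p\le o(1)+\big(D\sqrt T+\|v\|_{2p}\big)\,\mathbb P(G_T^c)^{1/(2p)}\to0 .
$$
This proves Theorem 2(b). ∎

*Proof of Theorem 1(b).* By (5) and (7), $\Gamma^{-1}\Delta_T$ is bounded in every $L^p$ and converges in law to $\Gamma^{-1/2}\xi$. By Theorem 2(b), the same is true of $u_T$. Hence $f(u_T)$ is uniformly integrable and converges in law to $f(\Gamma^{-1/2}\xi)$, so the expectations converge. ∎

## Appendix. The standing conventions

This appendix is not used in the proof. It explains why (P) and (S) are part of the correct reading of Theorem 1.

**The prior.** The text of [CY] says only "a given prior density". Some condition is needed, since a prior supported in a closed ball that misses $\theta^*$ makes $\tilde\theta_T$ inconsistent. The theory invoked in [CY] takes $\varpi$ continuous and bounded away from $0$ and $\infty$, as stated explicitly in [C, Y2]. Condition (P) is weaker than this.

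**The parameter set.** The proofs in [CY] apply Sobolev's inequality on $\Theta$, and [C] assumes it explicitly. The remark after Lemma 3.10 of [CY] offers, as a sufficient condition for it, the volume bound
$$
\inf_{\theta\in\Theta}\operatorname{Leb}\big(\Theta\cap B(\theta,\epsilon)\big)\ge a_0\min(\epsilon^n,1)\qquad(\epsilon>0)
$$
for some $a_0>0$. The following example shows that this bound cannot replace (S): under it alone, Theorem 1 is false.

Let $N$ be a unit-rate Poisson process, let $\theta^*=2$, and let
$$
\Theta=(1,3)\cup\bigcup_{j\ge1}I_j,\qquad I_j=(4^{-j},\,2\cdot4^{-j}).
$$
The volume bound is clear for $\theta\in(1,3)$. Let $\theta\in I_j$ and $\epsilon\le1$. If $\epsilon\le2\cdot4^{-j}$, the interval $(\theta-\epsilon,\theta+\epsilon)$ meets $I_j$ in length at least $\epsilon/2$. Otherwise it contains $(0,\epsilon)$, and hence some $I_i$ of length at least $\epsilon/8$.

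List without repetition, as $s^1,s^2,\dots$, all sequences $s\in\{\pm1\}^{\mathbb N}$ that equal $+1$ outside $\{m+1,\dots,m^2\}$ for some $m$. Fix $a\in(0,1)$. On $(1,3)$ put $\lambda_t(\theta)=\theta/2$. For $\theta\in I_j$ put $\lambda_0(\theta)=1$ and, for $i\ge1$,
$$
\lambda_t(\theta)=
\begin{cases}
1+as^j_i,& t\in(i-1,\,i-\frac12],\\
1-as^j_i,& t\in(i-\frac12,\,i].
\end{cases}
$$

For each $i$, we have $s^j_i=+1$ for all but finitely many $j$. So $\lambda_t$ extends continuously to $\overline\Theta$, and [B1] and [B2] hold for derivatives of every order. Condition [B3] holds with error $O(1/T)$. Condition [B4] holds because $\mathbb Y(\theta)=\log(\theta/2)-\theta/2+1$ on $(1,3)$ and $\mathbb Y=\frac12\log(1-a^2)<0$ on every $I_j$.

Let $P_i$ and $P_i'$ be the numbers of points in the two halves of $(i-1,i]$. For $T=m^2$ and $\theta\in I_j$,
$$
\mathbb Y_T(\theta)=\frac1{2T}\sum_{i\le T}\Big[(P_i+P_i')\log(1-a^2)+s^j_i(P_i-P_i')\log\frac{1+a}{1-a}\Big].
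$$
Choose $j$, depending on $m$ and the data, so that $s^j_i(P_i-P_i')=|P_i-P_i'|$ for $m<i\le m^2$. By the strong law of large numbers, the resulting value converges almost surely to
$$
\tfrac12\log(1-a^2)+\tfrac12\,\mathbb E|P_1-P_1'|\,\log\frac{1+a}{1-a},
$$
which is positive for small $a$. Since $|\theta-\theta^*|>1$ on $I_j$, the probability in Theorem 1(a) with $T=m^2$ and $r=m$ tends to $1$.

## References

[AF] R. A. Adams and J. J. F. Fournier, *Sobolev Spaces*, 2nd ed., Academic Press, 2003.

[C] S. Clinet, Quasi-likelihood analysis for marked point processes and application to marked Hawkes processes, *Stat. Inference Stoch. Process.* 25 (2022); arXiv:2001.11624.

[CY] S. Clinet and N. Yoshida, Statistical inference for ergodic point processes and application to limit order book, *Stochastic Process. Appl.* 127 (2017), 1800–1839.

[IH] I. A. Ibragimov and R. Z. Has'minskii, *Statistical Estimation: Asymptotic Theory*, Springer, 1981.

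[JS] J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.

[Ka] O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.

[Ku] Yu. A. Kutoyants, *Parameter Estimation for Stochastic Processes*, Heldermann, 1984.

[N] D. Nguyen, Exact and approximate maximum likelihood estimation for multivariate diffusions under high-frequency sampling, arXiv:2611.22675, 2026.

[O] Y. Ogata, The asymptotic behaviour of maximum likelihood estimators for stationary point processes, *Ann. Inst. Statist. Math.* 30 (1978), 243–261.

[R] R. Rebolledo, Central limit theorems for local martingales, *Z. Wahrsch. Verw. Gebiete* 51 (1980), 269–286.

[Sp] V. Spokoiny, Parametric estimation. Finite sample theory, *Ann. Statist.* 40 (2012), 2877–2909.

[Y1] N. Yoshida, Polynomial type large deviation inequalities and quasi-likelihood analysis for stochastic differential equations, *Ann. Inst. Statist. Math.* 63 (2011), 431–479.

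[Y2] N. Yoshida, Simplified quasi-likelihood analysis for a locally asymptotically quadratic random field, arXiv:2102.12460, 2021.
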